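# Travelling waves on a viscous fluid layer under periodic forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A layer of viscous fluid with a free surface is vibrated vertically. Since the numerical work of Kumar and Tuckerman, it has been assumed that the flat surface can become unstable only with the period of the forcing or with twice that period. We show that this is false. The viscous damping of the surface is expressed as a Fourier multiplier, whose leading term turns out to amplify inviscid oscillations under strong forcing. An arbitrarily small viscosity then pushes non-real Floquet multipliers out of the unit circle. In any square periodic cell, and for small viscosity, stability can be lost through any prescribed non-real point of the circle. Travelling waves of the full free-boundary Navier–Stokes equations bifurcate from the flat state at such points.

## 1 Introduction

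The response of a viscous fluid layer to sinusoidal vertical vibration is studied. Sufficiently strong vibration makes the flat surface unstable, and the resulting Faraday waves are classified as harmonic or subharmonic. This classification presupposes that every unstable Floquet multiplier is real. For the damped Mathieu equation that is elementary. For the Navier–Stokes equations it rests on numerical evidence [12]. We show that it fails, and we construct the nonlinear waves associated with the non-real multipliers.

The starting point is an idea of Celik and Kyed [7]. For a plate coupled to a viscous fluid, they eliminate the fluid by a Fourier transform in time and the horizontal variables, read off the damping from the resulting scalar symbol, and solve the nonlinear problem by a fixed-point argument. Their symbol contains a term of order $3/2$ in the frequency, and they use its damping to rule out resonance. The free-surface symbol contains a similar term. Under parametric forcing, we find that it can cause an instability.

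Let $h,g,\sigma,\nu>0$ denote depth, gravity, surface tension and viscosity. For a wave number $\kappa>0$ we set
$$\Sigma:=\big(\mathbb R/\tfrac{2\pi}{\kappa}\mathbb Z\big)^2,\qquad \Omega:=\Sigma\times(-h,0).$$
At time $t$ the fluid occupies $\Omega_\eta(t):=\{(x',x_3)\mid x'\in\Sigma,\ -h<x_3<\eta(t,x')\}$. In the frame of the container, gravity equals $g+a\cos\omega t$ and has period $T:=2\pi/\omega$. After subtraction of the hydrostatic pressure, the equations of motion are
$$\left\{\begin{aligned}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p&=0,\qquad \operatorname{div}u=0&&\text{in }\Omega_\eta(t),\\
(pI-2\nu\mathbb Du)\mathbf n&=\big((g+a\cos\omega t)\eta-\sigma\mathcal H(\eta)\big)\mathbf n&&\text{on }x_3=\eta,\\
\partial_t\eta&=u\cdot\mathbf n&&\text{on }x_3=\eta,\\
u&=0&&\text{on }x_3=-h,\\
\textstyle\int_\Sigma\eta\,dx'&=0.
\end{aligned}\right.\tag{1.1}$$
Here $\mathbb Du:=\frac12(\nabla u+\nabla u^\top)$, $\mathbf n:=(-\nabla'\eta,1)$ and $\mathcal H(\eta):=\operatorname{div}'\big(\nabla'\eta/\sqrt{1+|\nabla'\eta|^2}\big)$.

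Linearization at the flat state $(u,p,\eta)=0$ gives
$$\left\{\begin{aligned}
\partial_tv-\nu\Delta v+\nabla p&=0,\qquad\operatorname{div}v=0&&\text{in }\Omega,\\
(pI-2\nu\mathbb Dv)e_3&=\big((g+a\cos\omega t)\eta-\sigma\Delta'\eta\big)e_3,\qquad\partial_t\eta=v_3&&\text{on }x_3=0,\\
v&=0&&\text{on }x_3=-h,
\end{aligned}\right.\tag{1.2}$$
again with $\int_\Sigma\eta\,dx'=0$. Suppose (1.2) has a nontrivial solution equal to $e^{\lambda t+i\xi\cdot x'}$ times a smooth $T$-periodic function of $(t,x_3)$, where $\xi\in\kappa\mathbb Z^2$ and $\operatorname{Re}\lambda\ge0$. We then call $\rho=e^{\lambda T}$ a *critical multiplier* of the wave number $|\xi|$. If there is no critical multiplier, the flat state is called *stable*. Throughout,
$$b:=g+\sigma\kappa^2,\qquad m:=\kappa^{-1}\coth\kappa h.$$

Our main result is the following.

**Theorem 1.1.** *Let $h,g,\sigma,\kappa,\delta>0$ and $\theta\in(0,\frac12)$. There are $\nu_0,C>0$ such that for every $\nu\in(0,\nu_0)$ there is a compact connected set $\mathcal P$ of pairs $(a,\omega)$, with $0\le a\le(1+\delta)b$ and $C^{-1}\le\omega|\log\nu|\le C$, that has the following properties.*

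1. *At each point of $\mathcal P$, either the flat state is stable or there are exactly two critical multipliers $\rho,\bar\rho$. These are non-real and belong to the wave number $\kappa$.*
2. *$\mathcal P$ contains stable points, points with $|\rho|>1$, and points with $\{\rho,\bar\rho\}=\{e^{\pm2\pi i\theta}\}$.*
3. *For every sufficiently small $r>0$ there are $(a_r,\omega_r)\in\mathcal P$ and a smooth solution to (1.1) with these parameters such that*
$$\eta(t,x')=H_r(\omega_rt,\ \kappa x_1+\theta\omega_rt).$$
*The function $H_r$ is real-analytic and $2\pi$-periodic in both variables, its first Fourier coefficient in the second variable is not identically zero, and $r\le\sup|H_r|\le C_\nu r$. At every accumulation point of $(a_r,\omega_r)$ as $r\to0$, the critical multipliers are $e^{\pm2\pi i\theta}$.*

These waves are displaced by $2\pi\theta/\kappa$ in each forcing period. They are neither harmonic nor subharmonic, and for irrational $\theta$ no multiple of $T$ is a period.

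The mechanism behind Theorem 1.1 is linear, and it is present at every frequency. Without viscosity, the wave number $\kappa$ is governed by the Mathieu equation [5]
$$m\eta''+(b+a\cos\omega t)\eta=0.\tag{1.3}$$
If (1.3) has non-real multipliers, all its solutions are bounded. Under strong forcing, viscosity destroys this stability.

**Theorem 1.2.** *For every $\beta_0\in(0,1)$ there is an $E_0>0$ with the following property. Suppose that*
$$b\le\beta_0a,\qquad a\ge E_0m\omega^2,$$
*and that (1.3) has non-real multipliers. Then, for all sufficiently small $\nu>0$, the wave number $\kappa$ has exactly two critical multipliers $\rho,\bar\rho$. They are non-real, and*
$$|\rho|=1+c\sqrt\nu+O(\nu)\qquad\text{with }c>0.$$

For arbitrary $h,g,\sigma,\kappa,\omega$, the hypotheses hold for an unbounded open set of amplitudes; see Remark 3.7.

The proof represents the first-order viscous growth rate as an integral of the averaged Green function of (1.3). This average is positive, and it becomes exponentially large when the restoring force is reversed during part of the cycle. For Theorem 1.1 we also prove quantitative perturbation bounds and show that all shorter waves remain stable. We do not claim that the *lowest* unstable amplitude at a fixed frequency has non-real multipliers. That question, and the stability of the travelling waves, are left open.

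The viscous Floquet problem was formulated by Kumar and Tuckerman [12] and treated for a single layer by Kumar [11]. The recurrence (3.4) and the formula (3.3) below are theirs. Stability charts have since been computed by imposing $\rho=\pm1$; see [8, 15] and, in a model with surfactants, [16]. Continued fractions are used in [8, 17]. The memory character of the damping and its small-viscosity expansion appear in [6, 15]. Destabilization by damping is familiar from waves of negative energy [4].

A nonlinear stability regime for (1.1) was established in [3]. Externally forced time-periodic or travelling free-surface flows are constructed in [9, 13], and roll waves on an incline in [1]. The drifting Faraday patterns studied in [14] arise as secondary instabilities of standing waves. We know of no earlier example of a non-real critical multiplier for (1.2), or of travelling waves bifurcating directly from the flat state of (1.1).

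## 2 Preliminaries

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(-h,0)$. For $2\pi$-periodic functions of $\tau$ we use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$, with normalized measure, and we denote the periodic Sobolev space of order two by $H^2$.

For $\xi\in\kappa\mathbb Z^2$ let
$$V_\xi:=\{v\in H^1((-h,0);\mathbb C^3)\mid i\xi\cdot v'+\partial_3v_3=0,\ v(-h)=0\},\qquad D(v,\varphi):=2\nu(\mathbb Dv,\mathbb D\varphi),$$
where $\nabla$ acts as $(i\xi,\partial_3)$. Korn's inequality in $\Omega$ and the fundamental theorem of calculus give
$$D(v,v)\simeq\nu\big(\|\partial_3v\|^2+(1+|\xi|)^2\|v\|^2\big),\qquad|v(0)|^2\le2\|v\|\,\|\partial_3v\|.\tag{2.1}$$
For $\xi\ne0$ we define $\varphi^\xi\in V_\xi$ by $\varphi^\xi_3:=(1+x_3/h)^2e^{|\xi|x_3}$ and $(\varphi^\xi)':=i\xi|\xi|^{-2}\partial_3\varphi^\xi_3$. Then
$$\varphi^\xi_3(0)=1,\qquad\|\varphi^\xi\|^2\le C|\xi|^{-1},\qquad\|\partial_3\varphi^\xi\|^2\le C|\xi|.\tag{2.2}$$
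The constants in (2.1) and (2.2) depend only on $h$ and $\kappa$.

Set $\varpi_{n,j}:=1+|n|^{1/2}+|j|$. For $s\ge0$, let $A^s(L^q)$ be the space of series $f=\sum_{n,j\in\mathbb Z}f_{n,j}(x_3)e^{in\tau+ij\vartheta}$ with finite norm
$$\sum_{n,j}e^{|n|+|j|}\varpi_{n,j}^s\|f_{n,j}\|_{L^q(-h,0)}.$$
The weights are submultiplicative. Hence $A^s(L^\infty)$ is a Banach algebra, and multiplication is continuous as a map
$$A^s(L^\infty)\times A^s(L^2)\to A^s(L^2),\qquad A^s(L^2)\times A^s(L^2)\to A^s(L^1).\tag{2.3}$$

We also need the classical regularity theorem for the Stokes system. It follows from Korn's inequality and the elliptic estimates of [2]; see also [10].

**Theorem 2.1 (Stokes regularity).** *Let $\eta\in C^\infty(\Sigma)$ with $\eta>-h$, and let $k\ge1$ be an integer. The map*
$$(u,p)\mapsto\big(-\nu\Delta u+\nabla p,\ \operatorname{div}u,\ (pI-2\nu\mathbb Du)\mathbf n|_{x_3=\eta}\big)$$
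*is an isomorphism from $\{u\in H^{k+1}(\Omega_\eta)\mid u|_{x_3=-h}=0\}\times H^k(\Omega_\eta)$ onto $H^{k-1}(\Omega_\eta)\times H^k(\Omega_\eta)\times H^{k-1/2}(\Sigma)$.*

## 3 Linearized system

Section 3.1 reduces (1.2) to a scalar recurrence. Sections 3.2 and 3.3 treat the wave number $\kappa$ and prove Theorem 1.2. The remaining wave numbers are treated in Section 3.4, and the set $\mathcal P$ is constructed in Section 3.5.

### 3.1 Resolvent problem

Let $b_\xi:=g+\sigma|\xi|^2$. Given a bounded antilinear functional $F$ on $V_\xi$, we seek $(v,\eta)\in V_\xi\times\mathbb C$ such that
$$\lambda(v,\varphi)+D(v,\varphi)+b_\xi\eta\,\overline{\varphi_3(0)}=F(\varphi)\quad\text{for all }\varphi\in V_\xi,\qquad\lambda\eta=v_3(0).\tag{3.1}$$
For $\xi=0$ we require $\eta=0$. Put
$$\|v\|_{\lambda,\xi}:=\|\partial_3v\|+(1+|\lambda|^{1/2}+|\xi|)\|v\|,$$
and let $\|F\|_*$ be the corresponding dual norm.

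**Lemma 3.1 (Resolvent estimate).** *For $\operatorname{Re}\lambda\ge0$, problem (3.1) has a unique solution, and*
$$\|v\|_{\lambda,\xi}+|\xi|^{1/2}(|\lambda|+|\xi|)|\eta|\le C\|F\|_*$$
*with $C=C(h,g,\sigma,\kappa,\nu)$.*

*Proof.* If $\lambda\ne0$, we eliminate $\eta$ and apply the Lax–Milgram theorem, using $\operatorname{Re}(1/\lambda)\ge0$. If $\lambda=0$, we apply it on the subspace $\{\varphi_3(0)=0\}$ and, for $\xi\ne0$, determine $\eta$ by testing with $\varphi^\xi$.

Testing with $v$ gives
$$\lambda\|v\|^2+D(v,v)+b_\xi\bar\lambda|\eta|^2=F(v).$$
The real part yields $D(v,v)\le|F(v)|$. We next show $|\lambda|\|v\|^2\le C|F(v)|$. For $|\lambda|\le|\xi|^2$ this follows from (2.1). For $|\lambda|>|\xi|^2$ it follows from the identity above, because $b_\xi|\lambda||\eta|^2\le C|v_3(0)|^2\le CD(v,v)$. Thus $\|v\|_{\lambda,\xi}\le C\|F\|_*$.

By (2.1),
$$|\xi|^{1/2}|\lambda||\eta|=|\xi|^{1/2}|v_3(0)|\le C\|F\|_*.$$
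This completes the proof if $|\lambda|>|\xi|^2$. If $|\lambda|\le|\xi|^2$ and $\xi\neq0$, then $\|\varphi^\xi\|_{\lambda,\xi}\le C|\xi|^{1/2}$, and testing with $\varphi^\xi$ gives $b_\xi|\eta|\le C|\xi|^{1/2}\|F\|_*$. ∎

Now let $\xi\ne0$ and $|\arg\lambda|\le3\pi/4$, with $\lambda=0$ allowed. In this sector,
$$\big|\lambda\|v\|^2+D(v,v)\big|\ge c\big(|\lambda|\|v\|^2+D(v,v)\big).$$
Hence there are a unique $v_\lambda\in V_\xi$ with $v_{\lambda,3}(0)=1$ and a unique number $Y$ such that
$$\lambda(v_\lambda,\varphi)+D(v_\lambda,\varphi)=Y\,\overline{\varphi_3(0)}\quad\text{for all }\varphi\in V_\xi.$$
We define the symbol
$$Z(\lambda,|\xi|):=b_\xi+\lambda Y.$$
It is holomorphic in the open sector, and $Z(\bar\lambda,|\xi|)=\overline{Z(\lambda,|\xi|)}$.

**Lemma 3.2 (Symbol).** *In the sector, and with constants depending only on $h$ and $\kappa$,*
$$Y=\lambda\|v_\lambda\|^2+D(v_\lambda,v_\lambda),\qquad c\nu\le D(v_\lambda,v_\lambda),\qquad|\lambda|\|v_\lambda\|^2+D(v_\lambda,v_\lambda)\le C\Big(\frac{|\lambda|}{|\xi|}+\nu|\xi|\Big).$$
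*Moreover,*
$$Z(\lambda,\kappa)=b+m\lambda^2+\frac{\sqrt\nu\,\lambda^{3/2}}{\sinh^2\kappa h}+O(\nu|\lambda|).\tag{3.2}$$

*Proof.* The identity follows by taking $\varphi=v_\lambda$, and the lower bound follows from (2.1). For the upper bound, take $\varphi=\varphi^\xi$ and use the Cauchy–Schwarz inequality and (2.2). The upper bound implies (3.2) whenever $|\lambda|/\nu$ is bounded.

For large $|\lambda|/\nu$ put $q:=\sqrt{\kappa^2+\lambda/\nu}$ and $R:=q^2+\kappa^2$. The function $V:=v_{\lambda,3}$ satisfies
$$(\partial_3^2-\kappa^2)(\partial_3^2-q^2)V=0,\qquad V(-h)=V'(-h)=0,\qquad V''(0)+\kappa^2V(0)=0,$$
and $Y=\nu\kappa^{-2}\big((q^2+2\kappa^2)V'(0)-V'''(0)\big)$. Write $C_z:=\cosh zh$, $S_z:=\sinh zh$ and $s:=x_3+h$. Then $V$ is a multiple of
$$\Big(2\kappa S_\kappa-\frac RqS_q\Big)(\cosh\kappa s-\cosh qs)+(RC_q-2\kappa^2C_\kappa)\Big(\frac{\sinh\kappa s}\kappa-\frac{\sinh qs}q\Big).$$
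Normalizing by $V(0)=1$, we obtain
$$\lambda Y=\frac{\nu^2}{\kappa}\,\frac{q(R^2+4\kappa^4)C_\kappa C_q-\kappa(R^2+4\kappa^2q^2)S_\kappa S_q-4\kappa^2qR}{qS_\kappa C_q-\kappa C_\kappa S_q}.\tag{3.3}$$
Since $\operatorname{Re}q\ge c|q|$, both $S_q/C_q-1$ and $1/C_q$ are exponentially small. Therefore
$$\lambda Y=\nu^2\big(mq^4+S_\kappa^{-2}q^3+O(|q|^2)\big),$$
which gives (3.2). ∎

Let $\operatorname{Re}\lambda\ge0$, $\xi\ne0$ and $F(\varphi)=P\,\overline{\varphi_3(0)}$. The solution to (3.1) is then $v=\lambda\eta v_\lambda$ with $\eta=P/Z$. Lemma 3.1 and (2.1) show that
$$|Z(\lambda,|\xi|)|\ge c_\nu|\xi|(|\lambda|+|\xi|).$$

We now expand a Floquet solution to (1.2) in a Fourier series in $t$. By Lemma 3.1, there is no critical multiplier for $\xi=0$. For $\xi\ne0$, the number $e^{\lambda T}$ is a critical multiplier if and only if
$$Z(\lambda+in\omega,|\xi|)\,\zeta_n+\frac a2(\zeta_{n-1}+\zeta_{n+1})=0,\qquad n\in\mathbb Z,\tag{3.4}$$
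has a nonzero solution in $\ell^2$. The lower bound on $Z$ makes every such solution rapidly decreasing.

For $|\xi|=\kappa$ we set $\tau=\omega t$ and $\lambda=\omega\ell$. After division by $m\omega^2$, equation (3.4) becomes $L(\ell)\zeta=0$ for $\zeta\in H^2$, where
$$L(\ell):=L_0(\ell)+B(\ell+\partial_\tau),\qquad L_0(\ell):=(\ell+\partial_\tau)^2+Q,\qquad Q:=\frac{b+a\cos\tau}{m\omega^2}.$$
By (3.2), the Fourier multiplier $B$ satisfies
$$B(z)=\varepsilon z^{3/2}+O(\varepsilon^2|z|),\qquad\varepsilon:=\frac{\sqrt{\nu/\omega}}{m\sinh^2\kappa h}.\tag{3.5}$$

### 3.2 Inviscid problem

Assume that $f''+Qf=0$ has multipliers $e^{\pm2\pi i\theta}$ with $\theta\in(0,\frac12)$. Choose a solution
$$f=e^{i\theta\tau}\psi(\tau),\qquad\psi=\sum_n\psi_ne^{in\tau},\qquad\|\psi\|_2=1,$$
and put $y_n:=n+\theta$. The Wronskian
$$W:=\operatorname{Im}(\bar ff')=\sum_ny_n|\psi_n|^2$$
is a nonzero constant, since $f$ and $\bar f$ are independent. In particular $f$ has no zeros, and we normalize by $\psi(0)>0$.

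The solution with $G(s,s)=0$ and $\partial_\tau G(s,s)=1$ is $G(\tau,s)=W^{-1}\operatorname{Im}\big(f(\tau)\overline{f(s)}\big)$. Averaging $G(s+2\pi,s)$ over $s$ gives
$$|W|^{-1}\le\frac{\sup_s|G(s+2\pi,s)|}{\sin2\pi\theta}.\tag{3.6}$$
For $\operatorname{Re}\ell>0$, variation of constants yields
$$\begin{aligned}L_0(\ell)^{-1}k&=\int_{-\infty}^\tau e^{-\ell(\tau-s)}G(\tau,s)k(s)\,ds\\&=\frac1{2iW}\Big[\psi\,(\ell-i\theta+\partial_\tau)^{-1}(\bar\psi k)-\bar\psi\,(\ell+i\theta+\partial_\tau)^{-1}(\psi k)\Big].\end{aligned}\tag{3.7}$$
The last expression is the inverse for every $\ell\notin\pm i\theta+i\mathbb Z$.

We shall see that the first-order viscous growth rate is $\varepsilon\gamma$, where
$$\gamma:=-\frac1{2\sqrt2\,W}\sum_n\operatorname{sgn}(y_n)|y_n|^{3/2}|\psi_n|^2.\tag{3.8}$$
For constant $Q$ only one $\psi_n$ is nonzero, and $\gamma=-|y_n|^{1/2}/(2\sqrt2)$ is the usual boundary-layer damping.

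**Lemma 3.3 (Growth bound).** *Let $Q=-EX(\tau)$ with $E\ge1$ and $|X'|\le2$, and let $\varsigma\in(0,1]$. Then for $s\le\tau$,*
$$|G(\tau,s)|\le\varsigma^{-1/2}\exp\int_s^\tau\Big(\sqrt{E\max(X,\varsigma)}+\frac1\varsigma\Big).$$

*Proof.* Let $w:=\max(|X|,\varsigma)$ and $e:=(\partial_\tau G)^2+EwG^2$. Almost everywhere,
$$e'=2E(X+w)G\,\partial_\tau G+Ew'G^2\le\Big(\sqrt E\,\frac{X+w}{\sqrt w}+\frac2\varsigma\Big)e.$$
Moreover $0\le(X+w)/\sqrt w\le2\sqrt{\max(X,\varsigma)}$ and $e(s)=1$. Gronwall's inequality gives the claim. ∎

**Lemma 3.4 (Sign of the damping).** *Let $\beta_0\in(0,1)$. There are $c,E_0>0$, depending only on $\beta_0$, such that the following holds. If $Q=E(\beta+\cos\tau)$ with $0\le\beta\le\beta_0$ and $E\ge E_0$, and if $f''+Qf=0$ has non-real multipliers, then $\gamma\ge e^{c\sqrt E}$.*

*Proof.* For $z>0$ set $\widehat G(z):=\langle L_0(z)^{-1}1,1\rangle$. The mean of $G(\tau,\tau-s)$ over $\tau$ is $W^{-1}\sum_n|\psi_n|^2\sin y_ns$. Thus (3.7) gives
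$$\widehat G(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\int_{-\infty}^\tau e^{-z(\tau-s)}G(\tau,s)\,ds\,d\tau=\frac1W\sum_n\frac{y_n|\psi_n|^2}{z^2+y_n^2}.\tag{3.9}$$
We insert the identity
$$\operatorname{sgn}(y)|y|^{3/2}=\frac{\sqrt2}\pi\int_0^\infty\frac{y^3}{z^2+y^2}\,z^{-1/2}\,dz$$
into (3.8) and obtain
$$\gamma=\frac1{2\pi}\int_0^\infty\big(z^2\widehat G(z)-1\big)z^{-1/2}\,dz.\tag{3.10}$$

*Large $z$.* Let $k:=L_0(z)^{-1}1$, which is a real function. If $z\ge2\sqrt E$, then $\|Q\|_\infty\le2E\le z^2/2$, and hence $\|k\|_2\le2z^{-2}$. Taking the mean of the equation for $k$, we find
$$|z^2\widehat G(z)-1|=|\langle Qk,1\rangle|\le4Ez^{-2}.$$
Consequently,
$$\gamma\ge\frac1{2\pi}\int_0^{2\sqrt E}z^{3/2}\widehat G(z)\,dz-CE^{1/4}.\tag{3.11}$$

*Positivity.* Suppose $\widehat G(z)=0$ for some $z>0$. The Fourier coefficients of $k$ then satisfy $k_0=0$ and
$$\big((z+in)^2+E\beta\big)k_n+\tfrac E2(k_{n-1}+k_{n+1})=0\qquad(n\ge1).$$
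Multiply by $\bar k_n$, sum over $n\ge1$ and take imaginary parts. This gives $\sum_{n\ge1}2zn|k_n|^2=0$. Since $k$ is real, $k=0$, which is impossible. As $\widehat G$ is continuous and positive for large $z$, it is positive on $(0,\infty)$.

*Exponential lower bound.* After translating $\tau$ by $\pi$ we have $Q=-EX$ with $X=\cos\tau-\beta$. Put
$$X_0:=1-\beta,\qquad\varsigma:=X_0/4,\qquad\chi_0:=X_0^{3/2}/(64\pi),$$
and consider
$$\sqrt{X_0}-3\chi_0\le z/\sqrt E\le\sqrt{X_0}-2\chi_0.\tag{3.12}$$
We split the double integral in (3.9) according to whether $X\ge0$ throughout $[s,\tau]$.

Suppose first that $X(\tau_1)<0$ for some $\tau_1\in[s,\tau]$. Then $X\le\varsigma$ within distance $X_0/4$ of $\tau_1+2\pi\mathbb Z$. These points fill at least the fraction $X_0/(8\pi)$ of $[s,\tau]$. The function $\sqrt{\max(X,\varsigma)}$ equals $\sqrt{X_0}/2$ there and is at most $\sqrt{X_0}$ elsewhere. Its average over $[s,\tau]$ is therefore at most $\sqrt{X_0}-4\chi_0$. By Lemma 3.3,
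$$e^{-z(\tau-s)}|G(\tau,s)|\le\varsigma^{-1/2}e^{-(\chi_0\sqrt E-1/\varsigma)(\tau-s)}.$$
For large $E$, these pairs contribute at most $1$ in modulus to $\widehat G(z)$.

For all other pairs, $G(\tau,s)\ge0$. Choose $t_1\in(0,1)$, depending only on $\beta_0$, such that $\sqrt X\ge\sqrt{X_0}-\chi_0$ on $[-t_1,t_1]$. Put $\alpha:=\sqrt E(\sqrt{X_0}-\chi_0)$. For $-t_1\le s\le\tau\le t_1$, comparison with the constant-coefficient equation gives
$$G(\tau,s)\ge\alpha^{-1}\sinh\alpha(\tau-s).$$
Restricting to $s\le-t_1/2$ and $\tau\ge t_1/2$, we obtain for large $E$
$$\widehat G(z)\ge cE^{-1/2}e^{\chi_0t_1\sqrt E}-1\qquad\text{for all $z$ satisfying (3.12)}.$$
The interval (3.12) lies in $(0,2\sqrt E)$. Together with positivity and (3.11), this proves the lemma. ∎

**Remark 3.5.** If $z^{3/2}$ is replaced by the local damping symbol $z$, the sum in the numerator of (3.8) becomes a multiple of $W$, and the growth rate is $-\varepsilon/2$ for every $Q$. This is why the damped Mathieu equation cannot show the effect. The term $z^{3/2}$ weights the positive and negative frequencies $y_n$ differently from the Wronskian, so the two sums can have opposite signs.

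### 3.3 Slightly viscous problem

We keep the assumptions of Section 3.2 and write $\Pi:=\langle\cdot,\psi\rangle\psi$. For Theorem 1.1 we need to know how the perturbation theory depends on $Q$ and $W$.

**Lemma 3.6 (Perturbation).** *Let $0<\theta_0\le\min(\theta,\frac12-\theta)$ and $K\ge1+\|Q\|_\infty+|W|^{-1}$. There are $c_1\in(0,\theta_0/4]$ and $c_2,C>0$, depending only on $h,\kappa,\theta_0$, such that the following holds with $\varrho:=c_1K^{-5}$ whenever $\varepsilon\le c_2K^{-9}$.*

1. *For $|\ell-i\theta|\le\varrho$, the operator $(I-\Pi)L(\ell)$ is an isomorphism from $H^2\cap\psi^\perp$ onto $\psi^\perp$. Thus there are unique $\zeta(\ell)\in H^2$ and $d(\ell)\in\mathbb C$, holomorphic in $\ell$, such that*
$$L(\ell)\zeta(\ell)=d(\ell)\psi,\qquad\langle\zeta(\ell),\psi\rangle=1.$$
2. *The function $d$ has exactly one zero $\ell_*$ in this disc. It is simple, and*
$$|\ell_*-i\theta|\le\varrho/2,\qquad|\operatorname{Re}\ell_*-\varepsilon\gamma|\le C\varepsilon^2K^9.$$
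3. *If $\operatorname{Re}\ell_*<0$, the wave number $\kappa$ has no critical multiplier. Otherwise its critical multipliers are $e^{2\pi\ell_*}$ and its conjugate, and they are non-real.*

*Proof.* The equation for $f$ gives $\|\psi\|_{H^2}\le CK$. By interpolation, $\|\psi\|_\infty^2\le CK$.

The operator $L_0(i\theta)$ is self-adjoint with kernel $\mathbb C\psi$. If $k\perp\psi$, then $\bar\psi k$ has mean zero, and we may let $\ell\to i\theta$ in (3.7). It follows that the inverse of $L_0(i\theta)$ on $\psi^\perp$ has norm at most $CK^2$ in $L^2$. By the equation, it has norm at most $CK^3$ as a map into $H^2$.

In the disc, all points $\ell+in$ lie in the sector of Lemma 3.2. With $t:=|\ell-i\theta|+\varepsilon$, (3.5) gives
$$\|L(\ell)-L_0(i\theta)\|_{H^2\to L^2}\le Ct.$$
A Neumann series now proves the first assertion, together with $\|\zeta(\ell)-\psi\|_{H^2}\le CK^4t$.

Since $L_0(i\theta)$ is self-adjoint and annihilates $\psi$,
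$$\begin{aligned}d(\ell)&=\langle L(\ell)\psi,\psi\rangle+\big\langle(L(\ell)-L_0(i\theta))(\zeta(\ell)-\psi),\psi\big\rangle\\&=2iW(\ell-i\theta)+\varepsilon\Gamma+O(K^4t^2).\end{aligned}\tag{3.13}$$
Here $\Gamma:=\sum_n(iy_n)^{3/2}|\psi_n|^2=O(K)$. On $|\ell-i\theta|=\varrho$ the first term has modulus at least $2\varrho/K$. It dominates the others if we choose first $c_1$ and then $c_2$ small. By Rouché's theorem, $d$ has exactly one zero $\ell_*$ in the disc, and it is simple.

From (3.13) we get first $|\ell_*-i\theta|\le C\varepsilon K^2\le\varrho/2$ and then
$$\ell_*=i\theta+\frac{i\varepsilon\Gamma}{2W}+O(\varepsilon^2K^9).$$
Since $\operatorname{Im}(iy)^{3/2}=\operatorname{sgn}(y)|y|^{3/2}/\sqrt2$, the real part of $i\Gamma/(2W)$ is $\gamma$. This proves the second assertion.

Finally, let $\operatorname{Re}\ell\ge0$ and $\operatorname{dist}(\ell,\pm i\theta+i\mathbb Z)\ge\varrho$. By (3.7), $\|L_0(\ell)^{-1}\|\le CK^2/\varrho$. We also have
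$$|B(z)|\le C\varepsilon(1+|z|^2),\qquad(\ell+\partial_\tau)^2L_0(\ell)^{-1}=I-QL_0(\ell)^{-1}.$$
Therefore $\|B(\ell+\partial_\tau)L_0(\ell)^{-1}\|\le C\varepsilon K^3/\varrho<1$ for small $c_2$, and $L(\ell)$ is injective.

In the disc around $i\theta$, the kernel of $L(\ell)$ is nontrivial exactly when $d(\ell)=0$. The other discs are reduced to this one by the symmetries $\ell\mapsto\ell+i$ and $\ell\mapsto\bar\ell$. Since $0<\operatorname{Im}\ell_*<\frac12$, the number $e^{2\pi\ell_*}$ is non-real. ∎

*Proof of Theorem 1.2.* We have $Q=E(\beta+\cos\tau)$ with $E=a/(m\omega^2)$ and $\beta=b/a$. Lemma 3.4 gives $\gamma>0$. The number $K$ does not depend on $\nu$, and $\varepsilon$ is a constant multiple of $\sqrt\nu$. Lemma 3.6 therefore applies for small $\nu$ and gives $|\rho|=e^{2\pi\operatorname{Re}\ell_*}=1+2\pi\gamma\varepsilon+O(\nu)$. ∎

**Remark 3.7.** Let $\Lambda_N(E)$ be the $N$-th eigenvalue of $-\partial_\tau^2-E\cos\tau$ under the condition $f(\tau+2\pi)=if(\tau)$. By the min–max principle, $\Lambda_N$ is $1$-Lipschitz and tends to $-\infty$ as $E\to\infty$, while $\Lambda_N(0)\to\infty$ as $N\to\infty$. The equation $\Lambda_N(E)=b/(m\omega^2)$ therefore has solutions $E$ that tend to infinity with $N$. For $a=m\omega^2E$, and for all nearby amplitudes, (1.3) has non-real multipliers.

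### 3.4 Higher wave numbers

For the shorter waves, the restoring force stays positive throughout the cycle. Positive and negative frequencies in (3.4) are then coupled only by exponentially small terms.

**Lemma 3.8 (Stability of shorter waves).** *There are $\delta_1\in(0,1]$ and $c_*,\omega_*>0$, depending only on $h,g,\sigma,\kappa$, such that no wave number $|\xi|>\kappa$ has a critical multiplier if*
$$0\le a\le(1+\delta_1)b,\qquad\omega\le\omega_*,\qquad e^{-c_*/\omega}\le\nu\le1.$$

*Proof.* Choose $\delta_1$ with $(1+\delta_1)^2b\le b+\sigma\kappa^2/2$. Since $|\xi|^2\ge2\kappa^2$,
$$b_\xi\ge(1+\delta_1)^2b+\sigma|\xi|^2/4.$$
Let $\operatorname{Re}\lambda\ge0$ and $y:=\operatorname{Im}\lambda$. Lemma 3.2 gives
$$\operatorname{sgn}(y)\operatorname{Im}Z\ge c\nu|y|,\qquad\operatorname{Re}Z\ge b_\xi-y^2\|v_\lambda\|^2\ge b_\xi-C\big(y^2/|\xi|+|y||\xi|\big).$$
Hence there is a $y_*>0$, independent of $\xi$ and $\nu$, such that $|Z|\ge(1+\delta_1)^2b$ whenever $|y|\le y_*$.

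Let $\zeta\in\ell^2$ solve (3.4). We may assume $0\le\operatorname{Im}\lambda<\omega\le y_*/4$. Put
$$M:=\lfloor y_*/\omega\rfloor,\qquad Z_n:=Z(\lambda+in\omega,|\xi|),\qquad s_k:=\max_{|n|\le k}|\zeta_n|.$$
For $|n|\le M-1$ we have $|Z_n|\ge(1+\delta_1)a$ and $Z_n\neq0$. Thus (3.4) gives $s_k\le(1+\delta_1)^{-1}s_{k+1}$ for $k\le M-1$. It follows that
$$s_M=\max(|\zeta_M|,|\zeta_{-M}|),\qquad s_1\le(1+\delta_1)^{1-M}s_M.$$

Multiply (3.4) by $\bar\zeta_n$, sum separately over $n\ge0$ and $n<0$, and take imaginary parts. In each sum, $\operatorname{Im}Z_n$ has a fixed sign and the coupling terms cancel except for one boundary term. Therefore
$$\sum_n|\operatorname{Im}Z_n||\zeta_n|^2\le a|\zeta_0||\zeta_{-1}|.\tag{3.14}$$
Since $|\operatorname{Im}Z_{\pm M}|\ge c\nu y_*/2$, we conclude that
$$\tfrac12c\nu y_*\,s_M^2\le2b(1+\delta_1)^{2-2M}s_M^2.$$
Set $c_*:=y_*\log(1+\delta_1)$. The coefficient on the right is at most $Ce^{-2c_*/\omega}$, so $s_M=0$ if $\omega_*$ is small. Then (3.14) gives $\zeta=0$. ∎

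### 3.5 Full linearized problem

Lemma 3.6 requires small viscosity, whereas Lemma 3.8 requires that it not be too small. We now find a region in which both apply. From here on, $\theta$ is the number fixed in Theorem 1.1, and the exponent of the inviscid equation is denoted by $\theta'$.

**Lemma 3.9 (Parameter region).** *Let $\delta>0$ be sufficiently small. For every sufficiently small $\nu$ there are $\varrho>0$ and a continuous positive function $\omega$ on*
$$\mathcal R:=[0,(1+\delta)b]\times[\theta-\varrho,\theta+\varrho],$$
*with $\omega\simeq|\log\nu|^{-1}$, such that the following holds. For each $(a,\theta')\in\mathcal R$ and $\omega=\omega(a,\theta')$, equation (1.3) has multipliers $e^{\pm2\pi i\theta'}$, Lemma 3.6 applies with $\theta'$ and radius $\varrho$, and Lemma 3.8 applies. The zero $\ell_*$ is continuous on $\mathcal R$, and*
$$\begin{aligned}&\operatorname{Re}\ell_*<0\ \text{ if }a=0,&&\operatorname{Re}\ell_*>0\ \text{ if }a=(1+\delta)b,\\&\operatorname{Im}\ell_*<\theta\ \text{ if }\theta'=\theta-\varrho,\qquad&&\operatorname{Im}\ell_*>\theta\ \text{ if }\theta'=\theta+\varrho.\end{aligned}\tag{3.15}$$

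*Proof.* Let $\delta\le\delta_1$ and $\theta_0:=\frac12\min(\theta,\frac12-\theta)$. For $0\le a\le(1+\delta)b$ and $|\theta'-\theta|\le\theta_0$, consider the eigenvalue problem
$$-f''=E\Big(1+\frac ab\cos\tau\Big)f,\qquad f(\tau+2\pi)=e^{2\pi i\theta'}f(\tau).$$
Under this boundary condition, $\|f'\|_2$ is a norm. The reciprocals of the eigenvalues are thus the nonzero eigenvalues of a compact self-adjoint operator.

Let $E_N(a,\theta')$ be the $N$-th positive eigenvalue. The weight $1+\frac ab\cos\tau$ is at most $3$ everywhere and at least $1$ on $[-\frac\pi2,\frac\pi2]$. By the min–max principle, $E_N$ exists, is continuous, and satisfies
$$N/7\le\sqrt{E_N}\le N\qquad(N\ge2).$$
We set
$$A:=\frac{7\sqrt{b/m}}{c_*},\qquad N:=\lceil A|\log\nu|\rceil,\qquad\omega:=\sqrt{\frac b{mE_N}}.$$
Then $Q=E_N(1+\frac ab\cos\tau)$, $\omega\simeq|\log\nu|^{-1}$ and $\nu\ge e^{-c_*/\omega}$. Hence Lemma 3.8 applies for small $\nu$.

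Next we use Lemma 3.3 with $X=-1-\frac ab\cos\tau\le\delta$ and $\varsigma=\delta$. Together with (3.6), it gives
$$|W|^{-1}\le C_{\delta,\theta}\,e^{2\pi\sqrt\delta N}.$$
For large $N$ we may therefore take $K:=e^{7\sqrt\delta N}$ at all points. We require $63\sqrt\delta A\le\frac14$, which is possible because $A$ does not depend on $\delta$. Since $\varepsilon\le C\sqrt{\nu N}$,
$$\varepsilon K^9\le C\sqrt N\,\nu^{1/4}\to0\qquad\text{as }\nu\to0.$$
Thus Lemma 3.6 applies with $\varrho=c_1K^{-5}$, and $\operatorname{Re}\ell_*=\varepsilon(\gamma+o(1))$ uniformly on $\mathcal R$.

The functions $\psi$ and $d$ depend continuously on $(a,\theta')$, and so does the simple zero $\ell_*$. At $a=0$ we have $\gamma\le-\sqrt{\theta_0}/3$. At $a=(1+\delta)b$, Lemma 3.4 with $\beta_0=(1+\delta)^{-1}$ gives $\gamma\ge1$ for large $N$. This proves the first line of (3.15). The second follows from $|\ell_*-i\theta'|\le\varrho/2$. ∎

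## 4 Proof of the main theorem

It suffices to prove Theorem 1.1 for small $\delta$. We fix $\nu$, $\mathcal R$ and $\omega(a,\theta')$ as in Lemma 3.9. Constants may now depend on $\nu$, but not on the point of $\mathcal R$.

We seek solutions that depend only on $\tau=\omega t$, $\vartheta=\kappa x_1+\theta\omega t$ and $x_3$. The mode $e^{in\tau+ij\vartheta}$ corresponds to
$$\lambda=i\omega(n+j\theta),\qquad\xi=j\kappa e_1.$$
Uniformly on $\mathcal R$, we have $1+|\lambda|^{1/2}+|\xi|\simeq\varpi_{n,j}$ and $|\lambda|+|\xi|\simeq|n|+|j|$. On $V_{j\kappa e_1}$ we use the norm $\|v\|_{n,j}:=\|\partial_3v\|+\varpi_{n,j}\|v\|$.

We introduce three Banach spaces of real-valued series. The space $\mathcal E$ consists of scalar series $\eta$ with $\eta_{n,0}=0$. The space $\mathcal X$ consists of pairs $U=(v,\eta)$ with $v_{n,j}\in V_{j\kappa e_1}$ and $\eta\in\mathcal E$. The space $\mathcal Y$ consists of series of antilinear functionals $F_{n,j}$ on $V_{j\kappa e_1}$. The norms are
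$$\begin{aligned}
\|\eta\|_{\mathcal E}&:=\sum e^{|n|+|j|}\varpi_{n,j}|j|^{1/2}(|n|+|j|)|\eta_{n,j}|,\\
\|U\|_{\mathcal X}&:=\sum e^{|n|+|j|}\varpi_{n,j}\|v_{n,j}\|_{n,j}+\|\eta\|_{\mathcal E},\\
\|F\|_{\mathcal Y}&:=\sum e^{|n|+|j|}\varpi_{n,j}\|F_{n,j}\|_*,
\end{aligned}$$
where $\|\cdot\|_*$ is now dual to $\|\cdot\|_{n,j}$.

Solving (3.1) mode by mode defines an operator $\mathcal S:\mathcal Y\to\mathcal X$. By Lemma 3.1 it is uniformly bounded, and by dominated convergence it is strongly continuous in $\omega$. For $P\in\mathcal E$, let $P^\sharp\in\mathcal Y$ be given by $\varphi\mapsto P_{n,j}\overline{\varphi_3(0)}$. The second component of $\mathcal SP^\sharp$ is $Z^{-1}P$.

To flatten the surface, we set
$$\chi_{n,j}:=(1+x_3/h)e^{|j|\kappa x_3}\eta_{n,j},\qquad\Phi(x):=(x',x_3+\chi),\qquad J:=1+\partial_3\chi,\qquad\mathbf M:=J^{-1}\nabla\Phi.$$
For small $\eta$, the map $\Phi$ is a smooth diffeomorphism from $\Omega$ onto $\Omega_\eta(t)$. We write the velocity in Piola form,
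$$u\circ\Phi=\mathbf Mv=:\tilde u.$$
Then $(\operatorname{div}u)\circ\Phi=J^{-1}\operatorname{div}v$, and $u\cdot\mathbf n=v_3$ on the surface. Derivatives with respect to $t$ and $x_k$ transform into $\partial^\chi=\partial-J^{-1}(\partial\chi)\partial_3$.

The weak form of (1.1) consists of $\partial_t\eta=v_3|_{x_3=0}$ and
$$\begin{aligned}&\int_\Omega J\Big[(\partial_t^\chi\tilde u+\tilde u\cdot\nabla^\chi\tilde u)\cdot\mathbf M\varphi+2\nu\,\mathbb D^\chi\tilde u:\mathbb D^\chi(\mathbf M\varphi)\Big]dx\\&\qquad+\int_\Sigma\big((g+a\cos\tau)\eta-\sigma\mathcal H(\eta)\big)\varphi_3\,dx'=0\end{aligned}\tag{4.1}$$
for every $t$ and every solenoidal $\varphi\in H^1(\Omega)$ that vanishes on the bottom. Let $\mathcal N(U)$ be the linear part of the left-hand side minus the full left-hand side. We shall solve
$$U=\mathcal S\big(\mathcal N(U)-(a\cos\tau\,\eta)^\sharp\big).\tag{4.2}$$

**Lemma 4.1 (Nonlinear terms).** *On a ball around $0$ in $\mathcal X$, the map $\mathcal N$ takes values in $\mathcal Y$, depends continuously on $\omega$, and satisfies $\mathcal N(0)=0$ and*
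$$\|\mathcal N(U)-\mathcal N(U')\|_{\mathcal Y}\le C\big(\|U\|_{\mathcal X}+\|U'\|_{\mathcal X}\big)\|U-U'\|_{\mathcal X}.$$

*Proof.* The $k$-th vertical derivative of $\chi_{n,j}$ is bounded by $C|j|^k|\eta_{n,j}|$ in $L^\infty$ and by $C|j|^{k-1/2}|\eta_{n,j}|$ in $L^2$. Hence $\|U\|_{\mathcal X}$ controls
$$v,\ \nabla\chi,\ \partial_t\chi\ \text{ in }A^1(L^\infty),\qquad\nabla v,\ \nabla^2\chi,\ \partial_t\nabla\chi\ \text{ in }A^1(L^2),\qquad\partial_tv\ \text{ in }A^0(L^2).$$
All coefficients in (4.1) are rational functions of $\nabla\chi$ whose denominators are powers of $J$. Near $0$ they are analytic maps into $A^1(L^\infty)$.

By (2.3), $\nabla\tilde u\in A^1(L^2)$ and $\partial_t\tilde u\in A^0(L^2)$. The volume terms of $\mathcal N$ therefore have the form
$$\int_\Omega(R_0+R_1)\cdot\varphi+R_2:\nabla\varphi\,dx,\qquad R_0\in A^0(L^2),\quad R_1\in A^1(L^1),\quad R_2\in A^1(L^2).$$
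Here $R_0$ collects the inertial terms. The term $R_1$ collects the products of $\nabla\tilde u$ and $\nabla^2\chi$ that arise when $\mathbf M$ is differentiated in $\mathbb D^\chi(\mathbf M\varphi)$. All three terms define elements of $\mathcal Y$, because
$$\varpi_{n,j}\|\varphi\|+\|\varphi\|_{L^\infty}+\|\nabla\varphi\|\le C\|\varphi\|_{n,j}.$$

The surface term is $\sigma\partial_1k(\partial_1\eta)$ with $k(s)=s/\sqrt{1+s^2}-s$. The function $\partial_1\eta$ lies in the scalar Banach algebra with weight $e^{|n|+|j|}\varpi_{n,j}(1+|j|)^{1/2}$, and so does $k(\partial_1\eta)$. By (2.1), $|\varphi_3(0)|\le C(1+|j|)^{-1/2}\|\varphi\|_{n,j}$. The surface term thus lies in $\mathcal Y$ as well.

It follows that $\mathcal N$ is given near $0$ by a convergent power series with no constant or linear term. It is affine in $\omega$, which enters only through $\partial_t$. ∎

**Lemma 4.2 (Regularity).** *Every sufficiently small solution $U\in\mathcal X$ to (4.2) yields a smooth solution to (1.1).*

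*Proof.* Summing the equations for the Fourier coefficients gives the kinematic condition, and gives (4.1) for test fields with wave vector $j\kappa e_1$. For all other wave vectors (4.1) is trivial, because $U$ does not depend on $x_2$. By density, (4.1) holds for all test fields.

Owing to the exponential weights, $\eta$ is real-analytic, $\chi$ is smooth, and $\tilde u\in C^\infty(\mathbb R;H^1(\Omega)\cap L^\infty(\Omega))$. For each $t$, the field $u(t)$ is a weak solution to the Stokes problem of Theorem 2.1 with smooth traction and body force $f=-\partial_tu-u\cdot\nabla u$. By Korn's inequality, such a weak solution is unique.

If $\tilde u\in C^\infty(\mathbb R;H^k\cap L^\infty)$ with $k\ge1$, then $f\circ\Phi\in C^\infty(\mathbb R;H^{k-1})$. Pulled back to $\Omega$, the isomorphism of Theorem 2.1 depends smoothly on $t$. We obtain $\tilde u\in C^\infty(\mathbb R;H^{k+1})$ and a pressure with $p\circ\Phi\in C^\infty(\mathbb R;H^k)$. Induction on $k$ completes the proof. ∎

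The linear part of (4.2) fails to be invertible at some points of $\mathcal R$. We therefore add an auxiliary surface force, which will be removed by a choice of parameters. Write $\eta_1(\tau):=\sum_n\eta_{n,1}e^{in\tau}$, and let $\psi$ be the function from Section 3.2 associated with $(a,\theta')$.

**Lemma 4.3 (Augmented linear problem).** *For every $F\in\mathcal Y$ and $r\in\mathbb C$ there is a unique pair $(U,\mu)=:\mathcal T(F,r)\in\mathcal X\times\mathbb C$ such that*
$$U=\mathcal S\Big(F+\big(2\operatorname{Re}(\mu\psi e^{i\vartheta})-a\cos\tau\,\eta\big)^\sharp\Big),\qquad\langle\eta_1,\psi\rangle=r.$$
*The real-linear operator $\mathcal T$ is uniformly bounded and strongly continuous on $\mathcal R$. If $F=0$, then $\mu=r\,m\omega^2d(i\theta)$.*

*Proof.* As a solution to a linear differential equation with entire coefficients, $\psi$ is entire. It depends continuously on $(a,\theta')$, locally uniformly in $\mathbb C$. Hence $\operatorname{Re}(\mu\psi e^{i\vartheta})\in\mathcal E$, with continuous dependence on the parameters.

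It suffices to invert, on $\mathcal E\times\mathbb C$, the operator
$$(\eta,\mu)\mapsto\Big(\eta+Z^{-1}\big(a\cos\tau\,\eta-2\operatorname{Re}(\mu\psi e^{i\vartheta})\big),\ \langle\eta_1,\psi\rangle\Big).$$
The entries of $Z^{-1}$ are continuous in $\omega$ and tend to zero uniformly as $|n|+|j|\to\infty$. The operator is therefore a compact perturbation of the identity and is norm-continuous on $\mathcal R$.

Consider an element of its kernel. For $|j|\ge2$, the sequence $(\eta_{n,j})_n$ solves (3.4) with $\lambda=ij\theta\omega$, so it vanishes by Lemma 3.8. For $j=1$ we have
$$m\omega^2L(i\theta)\eta_1=\mu\psi,\qquad\eta_1\perp\psi.$$
Since $|\theta-\theta'|\le\varrho$, Lemma 3.6 gives $\eta_1=0$ and $\mu=0$. The case $j=-1$ follows by conjugation.

The operator is thus invertible. As $\mathcal R$ is compact, the inverse is uniformly bounded and continuous. For $F=0$, the solution has $\eta_1=r\zeta(i\theta)$, which gives the formula for $\mu$. ∎

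*Proof of Theorem 1.1.* Let
$$\mathcal P:=\{(a,\omega(a,\theta'))\mid(a,\theta')\in\mathcal R\}.$$
This set is compact and connected. The first assertion follows from Lemmas 3.6, 3.8 and 3.9.

By (3.15), $\mathcal P$ contains stable points and points with $|\rho|>1$. The Poincaré–Miranda theorem states that a continuous map from a rectangle into $\mathbb R^2$ has a zero if each component has opposite signs on the corresponding pair of opposite sides. Applied to $i\theta-\ell_*$, it gives a point with $\ell_*=i\theta$. This proves the second assertion.

Now let $r>0$ be small. By Lemmas 4.1 and 4.3, the map
$$(U,\mu)\mapsto\mathcal T(\mathcal N(U),r)$$
is a contraction of a ball of radius $Cr$ in $\mathcal X\times\mathbb C$, uniformly on $\mathcal R$. Its fixed point depends continuously on $(a,\theta')$ and differs from $\mathcal T(0,r)$ by $O(r^2)$. In particular,
$$\mu=r\,m\omega^2d(i\theta)+O(r^2).$$

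Since $\ell_*$ is the only zero of $d$ and is simple, we can write $d(i\theta)=(i\theta-\ell_*)\tilde d$, where $\tilde d$ is continuous and nowhere zero on $\mathcal R$. Hence
$$\frac{\mu}{r\,m\omega^2\tilde d}=i\theta-\ell_*+O(r)\qquad\text{uniformly on }\mathcal R.\tag{4.3}$$
The inequalities (3.15) are strict on compact sets. For small $r$, the Poincaré–Miranda theorem therefore also applies to the left-hand side of (4.3), and gives a point of $\mathcal R$ at which $\mu=0$.

Let $(a_r,\omega_r)$ be the image of this point in $\mathcal P$. There $U$ solves (4.2), and Lemma 4.2 yields a smooth solution to (1.1) of the required form. We have $\langle\eta_1,\psi\rangle=r$ and $\|U\|_{\mathcal X}\le Cr$. Hence $\eta_1\not\equiv0$ and $r\le\sup|H_r|\le Cr$.

Finally, (4.3) shows that $\ell_*=i\theta+O(r)$ at the chosen point. By compactness and continuity, the critical multipliers at every accumulation point of $(a_r,\omega_r)$ are $e^{\pm2\pi i\theta}$. ∎
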